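\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PO}{\mathcal{P}}
\newcommand{\SU}{\mathcal{S}}
\newcommand{\DE}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the Filtered Bipolar Theorem\par}
\vskip 1.5em
{\large Claude. Autonomous unpublished manuscript}
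\end{center}

\begin{abstract}
The Filtered Bipolar Theorem of \v Zitkovi\'c (2002) says that the
bipolar of a far-reaching set of nonnegative c\`adl\`ag
supermartingales is its closed, fork-convex and solid hull. We prove it
by separation in $L^1$. The argument needs neither the Bipolar Theorem of
Brannath and Schachermayer, nor its conditional version, nor Koml\'os'
Theorem. It approximates each element of the bipolar from below, in
$L^1$, on any finite set of times. The budget constraint for consumption
in an incomplete market follows directly from this approximation.
\end{abstract}

\section{INTRODUCTION}

A bipolar theorem describes a hull by means of linear inequalities. In a
locally convex space such a description comes from the Hahn--Banach
Theorem. The space $L^0$ is in general not locally convex, but Brannath
and Schachermayer \cite{BS} showed that a bipolar theorem still holds in
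its positive cone. Their result is a basic tool in the duality theory of
utility maximization \cite{KrS}. Motivated by optimal consumption,
\v Zitkovi\'c \cite{Z} found an analogue for processes, in which two
processes are polar to each other when their product is a supermartingale
starting at or below $1$. This Filtered Bipolar Theorem was used in
\cite{KZ} to describe the dual domain of a consumption problem with
random endowment.

The proof in \cite{Z}, the only one we know of, stays in $L^0_+$. It
first derives a Conditional Bipolar Theorem from the theorem of \cite{BS},
Koml\'os' Theorem and a maximality argument. It then constructs
c\`adl\`ag modifications of certain essential suprema, uses them to
identify the conditional polars of sets of multiplicative increments, and
pastes approximate increments together.

Our starting point is that no theory of $L^0_+$ is needed here. If $Y$
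and $Z$ are nonnegative supermartingales and $Z$ is strictly positive,
then $Y_t$ and $Y_sZ_t/Z_s$ are integrable for $s<t$. So we can separate
$Y_t$ from the variables $Y_sZ_t/Z_s$ in $L^1$, by an ordinary bounded
random variable, and no conditional polar has to be computed. Two further
savings follow. We need only one inequality for the essential supremum
built from the separating variable, so we can pass to its right limits
without proving that they form a modification. Also, the errors made in
successive periods add up in $L^1$, which makes the pasting a one-line
estimate.

Several ingredients come from earlier work. The theorem, its
definitions, the easy inclusion and the plan of pasting along dyadic grids
are from \cite{Z}. The essential supremum in Lemma \ref{test} is the
superhedging process of El Karoui and Quenez \cite{EQ} and Kramkov
\cite{Kr}. It is also used in \cite[Lemma 4]{Z}, and in Delbaen's study
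\cite{De} of $L^1$-closed convex sets of densities that are stable under
pasting. Separation from a set of the form $K-L^1_+$ is familiar from Yan
\cite{Y}, and $L^1$-separation also underlies the static theorem of
\cite{BS}. Passing to right limits is a standard device, used for
instance in \cite{KZ}. What we add is the direct route through Lemma
\ref{sep} and Theorem \ref{approx}.

Section 2 gives the definitions, the textbook facts we use and the
statements. Section 3 gives the proofs, which use no result of \cite{Z}.
Section 4 treats the budget constraint.

\section{PRELIMINARIES AND THE MAIN RESULT}

The setting is that of \cite{Z}. The filtered probability space
$(\Omega,\FF,(\FF_t)_{t\in[0,T]},\PP)$, with $0<T<\infty$, satisfies the
usual conditions, and $\FF_0$ is trivial up to null sets.
Indistinguishable processes are identified, and $0/0=0$. Conditional
expectations of nonnegative variables may take the value $+\infty$. We
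write
\begin{enumerate}
\item $\PO$ for the nonnegative adapted c\`adl\`ag processes;
\item $\SU$ for the supermartingales in $\PO$, and
      $\SU_1=\{Y\in\SU: Y_0\le1\}$;
\item $\DE$ for the nonincreasing $B\in\PO$ with $B_0\le 1$.
\end{enumerate}

\begin{defn}
The {\bf polar} of $\DD\subseteq\PO$ is
\[
\DD^\times=\{X\in\PO:\ XY\in\SU_1\text{ for all }Y\in\DD\},
\]
and its {\bf bipolar} is $\DD^{\times\times}=(\DD^\times)^\times$.
\end{defn}

\begin{defn}
A sequence $(Y^n)$ in $\PO$ {\bf Fatou converges} to $Y\in\PO$ if, almost
surely, $Y^n_T\to Y_T$ and
\[
Y_t=\liminf_{q\downarrow t,\,q\in\TT}\liminf_n Y^n_q
   =\limsup_{q\downarrow t,\,q\in\TT}\limsup_n Y^n_q,\qquad t<T,
\]
where $\TT$ is some countable dense subset of $[0,T]$.
\end{defn}

\begin{defn}
Let $Y^{(1)},Y^{(2)},Y^{(3)}\in\SU$, let $s\in[0,T]$, and let $h$ be
$\FF_s$-measurable with $0\le h\le1$. The {\bf fork} of
$(Y^{(1)},Y^{(2)},Y^{(3)})$ at $s$ with weight $h$ is the process
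\[
Y_t=\begin{cases}
Y^{(1)}_t,& t<s,\\[2pt]
Y^{(1)}_s\Bigl(h\,\dfrac{Y^{(2)}_t}{Y^{(2)}_s}
 +(1-h)\dfrac{Y^{(3)}_t}{Y^{(3)}_s}\Bigr),& t\ge s.
\end{cases}
\]
A set $\DD\subseteq\SU$ is {\bf fork-convex} if it contains all forks of
its elements, and {\bf solid} if $YB\in\DD$ whenever $Y\in\DD$ and
$B\in\DE$. It is {\bf closed} if it contains all Fatou limits of its
sequences, and {\bf far-reaching} if $Y_T>0$ a.s.\ for some $Y\in\DD$.
\end{defn}

Besides the Hahn--Banach Theorem and the usual convergence theorems for
integrals, we use three textbook facts.

\begin{description}
\item[(F1)] Almost every path of $Y\in\SU$ stays at $0$ from the first time
that $Y$ or $Y_-$ vanishes \cite[Prop.~II.3.4]{RY}. Hence forks are well
defined, and if $Y_T>0$ a.s., then almost every path of $Y$ is bounded away
from $0$.

\item[(F2)] Let $(M_t)_{t\in[0,T]}$ be a nonnegative supermartingale, with
no path regularity assumed, and let $\TT\subseteq[0,T]$ be countable and
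dense. Almost surely, $M_{t+}=\lim_{q\downarrow t,\,q\in\TT}M_q$ exists
for all $t<T$. With $M_{T+}=M_T$, the process $M_+=(M_{t+})$ belongs to
$\SU$, and $M_{t+}\le M_t$ a.s.\ for each $t$
\cite[Lemma 3.16 and Thm.~3.17]{LG}.

\item[(F3)] If a nonempty family of nonnegative random variables is closed
under pairwise maxima, then its essential supremum is the a.s.\ limit of a
nondecreasing sequence from the family \cite[Thm.~A.3]{KaS}.
\end{description}

Our aim is the following result, which is Theorem 2 of \cite{Z}.

\begin{thm}[{\bf Filtered Bipolar Theorem}]\label{fbt}
If $\DD\subseteq\SU_1$ is far-reaching, then $\DD^{\times\times}$ is the
smallest closed, fork-convex and solid subset of $\SU_1$ that contains
$\DD$.
\end{thm}

We deduce it from a statement about finitely many times.

\begin{thm}[{\bf Approximation Theorem}]\label{approx}
Let $\ZZ\subseteq\SU_1$ be nonempty and fork-convex, with $Z_T>0$ a.s.\
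for every $Z\in\ZZ$. Let $Y\in\ZZ^{\times\times}$,
$0=t_0<\dots<t_m=T$ and $\ep>0$. Then there are $Z\in\ZZ$ and $B\in\DE$
such that
\[
Z_{t_j}B_{t_j}\le Y_{t_j}\quad\text{and}\quad
\EE[Y_{t_j}-Z_{t_j}B_{t_j}]\le\ep,\qquad j=0,\dots,m.
\]
\end{thm}

\section{PROOFS OF THE THEOREMS}

We begin with Theorem \ref{approx}, and fix $\ZZ$ and $Y$ as in its
statement. The constant process $\one$ lies in $\ZZ^\times$, so
$Y\in\SU_1$. For $s\le t$ put
\[
K_{s,t}=\{Z_t/Z_s:\ Z\in\ZZ\}.
\]
Every $k\in K_{s,t}$ is $\FF_t$-measurable and satisfies
$\EE[k|\FF_s]\le1$. Forking at $s$ gives two rules.
\begin{description}
\item[(Mixing)] If $k,k'\in K_{s,t}$ and $h$ is $\FF_s$-measurable with
$0\le h\le 1$, then $hk+(1-h)k'\in K_{s,t}$.
\item[(Pasting)] If $Z\in\ZZ$ and $k\in K_{s,t}$, then some $Z'\in\ZZ$
agrees with $Z$ on $[0,s]$ and has $Z'_t=Z_sk$.
\end{description}

\begin{lem}\label{test}
If $s<t$ and $g$ is $\FF_t$-measurable with $0\le g\le1$, then
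\[
\EE[gY_t]\le\sup_{k\in K_{s,t}}\EE[gY_sk].
\]
\end{lem}

\begin{proof}
Define an adapted process $V$ with values in $[0,1]$ by
\[
V_u=\esssup_{k\in K_{u,t}}\EE[gk|\FF_u]\quad(u\le t),
\qquad V_u=g\quad(u>t).
\]
Note that $V_t=g$. Mixing with $h$ the indicator of
$\{\EE[gk|\FF_u]\ge\EE[gk'|\FF_u]\}$ shows that the family under the
essential supremum is closed under pairwise maxima. By (F3) and monotone
convergence,
\begin{equation}\label{swap}
\EE[\xi V_u]=\sup_{k\in K_{u,t}}\EE[\xi gk]
\qquad\text{for $u\le t$ and $\FF_u$-measurable $\xi\ge0$.}
\end{equation}
Let $Z\in\ZZ$, $u\le v\le t$ and $A\in\FF_u$. Pasting gives
$Z_vK_{v,t}\subseteq Z_uK_{u,t}$, so by (\ref{swap}),
\[
\EE[\one_AZ_vV_v]=\sup_{k\in K_{v,t}}\EE[\one_AZ_vgk]
\le\sup_{k\in K_{u,t}}\EE[\one_AZ_ugk]=\EE[\one_AZ_uV_u].
\]
Since $VZ=gZ$ on $[t,T]$, the process $VZ$ is a supermartingale on
$[0,T]$.

Fix $\hat Z\in\ZZ$ and a countable dense set $\TT$, and put
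$X=(V\hat Z)_+/\hat Z$. By (F1) and (F2), $X\in\PO$ and $X_s\le V_s$. As
$\hat Z$ is right-continuous, $X$ is the process of right limits of $V$
along $\TT$, with $X_T=V_T$. Hence $X\le1$, $X_t=g$, and
$XZ=(VZ)_+\in\SU_1$ for every $Z\in\ZZ$. Thus $X\in\ZZ^\times$, so $XY$ is
a supermartingale, and
\[
\EE[gY_t]=\EE[X_tY_t]\le\EE[X_sY_s]\le\EE[V_sY_s].
\]
Now apply (\ref{swap}) with $u=s$ and $\xi=Y_s$.
\end{proof}

\begin{lem}\label{sep}
If $s<t$, then $\inf_{k\in K_{s,t}}\EE[(Y_t-Y_sk)^+]=0$.
\end{lem}

\begin{proof}
The set $Y_sK_{s,t}-L^1_+(\FF_t)$ is convex by mixing, and it lies in
$L^1(\FF_t)$ because $\EE[Y_sk]\le\EE[Y_s]\le1$. Suppose that the infimum
is positive. Since $|Y_t-Y_sk+l|\ge(Y_t-Y_sk)^+$ for $l\ge0$, the variable
$Y_t$ is at positive $L^1$-distance from this set. The Hahn--Banach Theorem
gives $g\in L^\infty(\FF_t)$ with
\[
\EE[gY_t]>\sup\bigl\{\EE[g(Y_sk-l)]:\ k\in K_{s,t},\
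l\in L^1_+(\FF_t)\bigr\}.
\]
Taking $l=n\one_{\{g<0\}}$ with $n\to\infty$ shows that $g\ge0$, and after
scaling $g\le1$. Taking $l=0$ then contradicts Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof ({\bf of the Approximation Theorem \ref{approx}})]
Put $\delta=\ep/(m+1)$ and $a=\sup_{Z\in\ZZ}Z_0\in(0,1]$. The constant
process $1/a$ lies in $\ZZ^\times$, so $Y_0\le a$, and some element of
$\ZZ$ has initial value at least $Y_0-\delta$. By Lemma \ref{sep}, choose
$k_j\in K_{t_{j-1},t_j}$ with
\[
\EE[(Y_{t_j}-Y_{t_{j-1}}k_j)^+]\le\delta,\qquad j=1,\dots,m.
\]
Pasting successively at $t_0,\dots,t_{m-1}$ yields $Z\in\ZZ$ with
$Z_0\ge Y_0-\delta$ and $Z_{t_j}=Z_{t_{j-1}}k_j$ for $j=1,\dots,m$. Define
$B\in\DE$ by
\[
B_u=1\wedge\min_{j:\,t_j\le u}\frac{Y_{t_j}}{Z_{t_j}},
\]
and let $W=ZB$. Then $W_0=Y_0\wedge Z_0$ and
$W_{t_j}=Y_{t_j}\wedge(W_{t_{j-1}}k_j)$. So the errors
$d_j=Y_{t_j}-W_{t_j}$ are nonnegative, $d_0\le\delta$, and
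\[
d_j=(Y_{t_j}-W_{t_{j-1}}k_j)^+
\le(Y_{t_j}-Y_{t_{j-1}}k_j)^++d_{j-1}k_j .
\]
Since $\EE[k_j|\FF_{t_{j-1}}]\le1$, we get
$\EE[d_j]\le\delta+\EE[d_{j-1}]$. Hence $\EE[d_j]\le(j+1)\delta\le\ep$.
\end{proof}

The easy inclusion in Theorem \ref{fbt} rests on the next statement. It
is Proposition 3 of \cite{Z}, and we include the verification.

\begin{prop}\label{easy}
If $\one\in\CC\subseteq\PO$, then $\CC^\times$ is a closed, fork-convex
and solid subset of $\SU_1$.
\end{prop}

\begin{proof}
We have $\CC^\times\subseteq\SU_1$ because $\one\in\CC$. Fix $X\in\CC$. In
each case below we show that $X$ times the new process lies in $\SU_1$.

\emph{Solidity.} If $Y\in\CC^\times$, $B\in\DE$ and $s\le t$, then
$\EE[X_tY_tB_t|\FF_s]\le B_s\EE[X_tY_t|\FF_s]\le X_sY_sB_s$, and
$X_0Y_0B_0\le1$.

\emph{Fork-convexity.} Let $Y$ be a fork at $s$ of
$Y^{(1)},Y^{(2)},Y^{(3)}\in\CC^\times$. Then $Y=Y^{(1)}$ on $[0,s)$ and
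$Y_s\le Y^{(1)}_s$. So $X_0Y_0\le 1$ and $XY$ is a supermartingale on
$[0,s]$. On $[s,T]$, the process $XY$ is a combination of $XY^{(2)}$ and
$XY^{(3)}$ with nonnegative $\FF_s$-measurable coefficients, so the
supermartingale inequality holds there too.

\emph{Closedness.} Let $Y^n\in\CC^\times$ Fatou converge to $Y$ along
$\TT$. By Fatou's Lemma, $M_t=\liminf_nX_tY^n_t$ is a supermartingale with
$M_0\le1$. Since $X$ is right-continuous, $XY=M_+$, which lies in $\SU_1$
by (F2).
\end{proof}

\begin{proof}[Proof ({\bf of the Filtered Bipolar Theorem \ref{fbt}})]
Clearly $\DD\subseteq\DD^{\times\times}$ and $\one\in\DD^\times$. By
Proposition \ref{easy}, $\DD^{\times\times}$ is a closed, fork-convex and
solid subset of $\SU_1$. Let $\CC\supseteq\DD$ be any other such set, and
put
\[
\ZZ=\{Z\in\CC:\ Z_T>0\text{ a.s.}\}.
\]
This set is fork-convex by (F1). It contains some $\hat Z$ because $\DD$
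is far-reaching.

We first check that $\ZZ^\times\subseteq\DD^\times$. Let $X\in\ZZ^\times$
and $U\in\DD$. If $U_0=0$, then $XU=0$. Otherwise, for $0<\eta<1$, the fork
of $(U,U,\hat Z)$ at $0$ with weight $1-\eta$ is
\[
U^\eta=(1-\eta)U+\eta\,(U_0/\hat Z_0)\hat Z\in\ZZ .
\]
So $X_0U_0=X_0U^\eta_0\le1$, and
$(1-\eta)\EE[X_tU_t|\FF_s]\le X_sU^\eta_s$ for $s\le t$. Letting
$\eta\downarrow0$ gives $XU\in\SU_1$, as required. It follows that
$\DD^{\times\times}\subseteq\ZZ^{\times\times}$.

Now let $Y\in\DD^{\times\times}$. Apply Theorem \ref{approx} to the grid
$\TT_n=\{j2^{-n}T:0\le j\le2^n\}$ with $\ep=2^{-n}$. Since $\CC$ is solid,
we obtain $W^n\in\CC$ with $\EE|Y_q-W^n_q|\le2^{-n}$ for $q\in\TT_n$. These
bounds are summable, so almost surely $W^n_q\to Y_q$ for every $q$ in
$\TT=\bigcup_n\TT_n$, including $q=T$. As $Y$ is right-continuous, $(W^n)$
Fatou converges to $Y$. Since $\CC$ is closed, $Y\in\CC$.
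\end{proof}

\section{AN APPLICATION TO MATHEMATICAL FINANCE}

Let $\MM$ be a nonempty set of probability measures equivalent to $\PP$.
Assume that their density processes $Y^\QQ$, $\QQ\in\MM$, form a
fork-convex set $\YY^e$, and put $\YY=(\YY^e)^{\times\times}$. The main
example is the set of equivalent local martingale measures of a market.
In that case \cite[Theorem 4]{Z} identifies $\YY$ with the dual domain of
\cite{KrS}.

The step of \cite[Corollary 1]{Z} that depends on the bipolar theorem is
the extension of the budget constraint from $\YY^e$ to $\YY$. It is
carried out there with an additional lemma on Fatou limits, for
consumption that has a density with respect to a measure without atoms
in $[0,T)$. Theorem \ref{approx} gives it directly, for any cumulative
consumption process.

\begin{cor}
Let $C\in\PO$ be nondecreasing with $C_0=0$, and suppose that
$\EE_\QQ[C_T]\le x$ for all $\QQ\in\MM$. Then
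\[
\EE\Bigl[\int_{(0,T]}Y_u\,dC_u\Bigr]\le x\qquad\text{for all }Y\in\YY.
\]
\end{cor}

\begin{proof}
Fix $0=t_0<\dots<t_m=T$ and put $c_j=C_{t_j}-C_{t_{j-1}}$. For $\QQ\in\MM$
and $B\in\DE$,
\[
\EE\Bigl[\sum_{j=1}^mY^\QQ_{t_j}B_{t_j}c_j\Bigr]
\le\sum_{j=1}^m\EE_\QQ[c_j]\le x .
\]
By Theorem \ref{approx} with $\ZZ=\YY^e$ and $\ep=2^{-n}$, a sequence of
products $Y^\QQ B$ converges a.s.\ to $Y$ at $t_1,\dots,t_m$. Fatou's Lemma
gives $\EE[\sum_jY_{t_j}c_j]\le x$. The sum equals
$\int_{(0,T]}Y_{\bar u}\,dC_u$, where $\bar u$ is the first grid point at
or after $u$. As the mesh tends to $0$, $Y_{\bar u}\to Y_u$ by
right-continuity, and a second use of Fatou's Lemma completes the proof.
\end{proof}

\end{document}
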